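\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\db}[1]{[\hspace{-0.2ex}[{#1}]\hspace{-0.2ex}]}
\newcommand{\iso}{\cong}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
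\newtheorem{corol}[equation]{Corollary}

\title{Completed group algebras of pro-$p$ groups and the isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1987, Roggenkamp and Scott solved the isomorphism problem for the $p$-adic group rings of finite $p$-groups. A year later Weiss obtained their result as the principal application of his criterion for permutation lattices:

\begin{theorem}[\cite{RS}, \cite{Weiss}]\label{RSW}
If $G$ and $H$ are finite $p$-groups and $\Z_pG\iso\Z_pH$, then $G\iso H$.
\end{theorem}

MacQuarrie, Symonds and Zalesskii \cite{MSZ} extended Weiss' criterion to pseudocompact lattices, with a view to the structure of infinite pro-$p$ groups. This raises the question of whether Theorem \ref{RSW} itself holds for infinite pro-$p$ groups and their completed group algebras. The classical proofs show that $H$, once normalized, is conjugate to $G$ by a unit. That is already false for $G=\Z_p$: the commutative algebra $\Z_p\db{X}$ is the completed group algebra both of the group generated by $1+X$ and of the group generated by $1+X+X^2$. For free groups and surface groups the supply of automorphisms is far larger still.

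We answer the question for a wide class of groups. For most of this class we need only the algebra over a field of characteristic $p$. This is in contrast with finite $p$-groups, where the modular isomorphism problem has a negative answer for $p=2$ \cite{GMR} and is open for odd $p$.

Given a pro-$p$ group $G$, let $\rho(G)$ be the intersection of the closed normal subgroups $N$ for which $G/N$ is torsion-free and nilpotent. We call $G$ \emph{residually torsion-free nilpotent} if $\rho(G)=1$.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p$ and let $G,H$ be finitely generated pro-$p$ groups such that $k\db{G}\iso k\db{H}$ as $k$-algebras. Then
$$G/\rho(G)\iso H/\rho(H).$$
If $G$ is residually torsion-free nilpotent, then $G\iso H$.
\end{theorem}

There is no restriction on the prime or on the nilpotency class, and the groups need not be analytic or finitely presented. The last assertion applies, for example, to the pro-$p$ completion of any finitely generated group with torsion-free lower central factors (such as orientable surface groups, right-angled Artin groups and pure braid groups), and to all finitely generated closed subgroups of these completions.

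In characteristic $0$ we can allow torsion as well. Combining our method with the main theorem of \cite{MSZ} gives the following extension of Theorem \ref{RSW}, which covers every finitely generated nilpotent pro-$p$ group.

\begin{theorem}\label{main integral}
Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field of characteristic $p$, and let $G,H$ be finitely generated pro-$p$ groups. Suppose that
\begin{itemize}
\item $\rho(G)$ is finite,
\item $R\db{G}\iso R\db{H}$ as $R$-algebras.
\end{itemize}
Then $G\iso H$.
\end{theorem}

Theorem \ref{main} also has a topological form.

\begin{corol}\label{spaces}
Let $X,Y$ be pointed path-connected spaces with finitely generated fundamental groups, and let $G,H$ be the pro-$p$ completions of these groups. If $C^*(X,\F_p)$ and $C^*(Y,\F_p)$ are quasi-isomorphic as augmented associative differential graded algebras, then $G/\rho(G)\iso H/\rho(H)$.
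\end{corol}

The closest earlier result we know is due to Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. They proved that in characteristic $0$ a nilpotent Lie algebra is determined by its enveloping algebra, and that associative rational cochains determine the rational homotopy type of a nilpotent space of finite type. Their proof rests on the Poincar\'e--Birkhoff--Witt retraction, which does not exist in characteristic $p$. Porter and Suciu \cite{PS} recover nilpotent quotients of the fundamental group from integral and mod $p$ cochains, using the cup-one product and binomial operations as extra structure. For a finite $p$-group $G$, Tuzzolo \cite{Tuzzolo} shows that $\F_pG$ determines the quotient of $G$ by its $p$th dimension subgroup, which is the range in which the logarithm exists. See \cite{Margolis} for earlier work on finite groups.

One might try to correct a given isomorphism degree by degree, but this requires exponentials of derivations. We argue geometrically instead. A quotient of $G$ gives a grading of $k\db{G}$, and refining the grading by a central elementary abelian group amounts to choosing a torus in a certain restricted Lie algebra. When the central layer lifts to a free $\Z_p$-module, this torus is tangent to formal curves (Section \ref{Section curves}). This lets us use Chevalley's argument for the conjugacy of Cartan subalgebras to make the tori coming from $G$ and from $H$ commute. Commuting tori can still differ. In Section \ref{Section idle} we show that the difference can be factored out of the algebra without losing either grading.

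We do not settle the isomorphism problem for all finitely generated pro-$p$ groups. Theorem \ref{main} says nothing when $G$ has finite abelianization, and we do not know whether the first hypothesis of Theorem \ref{main integral} can be dropped.

\section{Notation, conventions and background}

Subgroups of pro-$p$ groups are closed, and maps between topological groups or algebras are continuous unless we say otherwise. The groups $G$ and $H$ are finitely generated pro-$p$ groups. The powers of the augmentation ideal $\m$ of $k\db{G}$ are therefore open and define the topology. For an extension field $k'$ we have $k'\db{G}=\varprojlim_n k'\otimes_k(k\db{G}/\m^n)$, so isomorphisms survive field extension. \emph{From now on, $k$ is algebraically closed, uncountable and of characteristic $p$.}

\subsection{A central series}

Set $G_1=G$, and let $G_{c+1}$ be the intersection of the kernels of the homomorphisms $G_c\to\Z_p$ that are invariant under conjugation by $G$. The group $G/G_{c+1}$ is finitely generated, torsion-free and nilpotent, and its central subgroup $G_c/G_{c+1}$ is a free $\Z_p$-module of finite rank. The upper central factors of a torsion-free nilpotent group are torsion-free, so every torsion-free nilpotent quotient of $G$ is a quotient of some $G/G_c$. Thus $\rho(G)=\bigcap_cG_c$.

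For $c\geqslant1$ and $i\geqslant0$ put
$$N_{c,i}=G_c^{p^i}G_{c+1}.$$
Order the pairs $(c,i)$ lexicographically and append $\rho(G)$ as a last term. We call the result \emph{the series of $G$}. If $N=N_{c,i}$, write $N^+=N_{c,i+1}=N^pG_{c+1}$. Apart from $G$, each term is either the successor $N^+$ of the previous term $N$ or the intersection of a descending sequence of earlier terms. Induction along the series means induction on the well-ordered set of indices.

\begin{lemma}\label{invariant characters}
Let $N=N_{c,i}$. Every $G$-invariant homomorphism $N\to1+tk\db{t}$ is trivial on $G_{c+1}$.
\end{lemma}

\begin{proof}
The image is a torsion-free abelian pro-$p$ group, so it is enough to treat a $G$-invariant homomorphism $\chi:N\to\Z_p$. The subgroup $N$ is open and normal in $G_c$. Composing $\chi$ with the transfer gives a $G$-invariant homomorphism $G_c\to\Z_p$ whose restriction to $N$ is $|G_c:N|\chi$. Hence $\chi(G_{c+1})=0$.
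\end{proof}

\subsection{Algebras and gradings}

Write $C(X)$ for the algebra of locally constant $k$-valued functions on a profinite space $X$. We identify $C(G)$ with the continuous dual of $k\db{G}$. Each $f\in C(G)$ defines a continuous linear operator $M_f$ on $k\db{G}$ by $M_f(g)=f(g)g$ for $g\in G$. If $\eps$ is the augmentation, then $\eps M_f=f$. Writing $f(xy)=\sum_jf_j(x)f_j'(y)$ as a finite sum, we have
\begin{equation}\label{measuring}
M_f(ab)=\sum_jM_{f_j}(a)M_{f_j'}(b)\qquad(a,b\in k\db{G}).
\end{equation}
If $f$ factors through a quotient group of $G$, then the $f_j,f_j'$ may be chosen to do so too.

\begin{defn}
A \emph{graded quotient} of $k\db{G}$ is a non-zero pseudocompact algebra $A$, together with a surjection $k\db{G}\to A$ whose kernel is stable under $M_f$ for all $f\in C(G/\rho(G))$.
\end{defn}

Let $A$ be a graded quotient. We keep the symbols $\m$, $\eps$ and $M_f$ for $A$, and we denote an element of $G$ and its image in $A$ by the same letter. Let $\End(A)$ be the algebra of continuous $k$-linear operators on $A$. For a term $N$ of the series put
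$$\cC_N=\{M_f\,|\,f\in C(G/N)\}\subseteq\End(A).$$
Since $\eps M_f=f$, the map $f\mapsto M_f$ is an isomorphism $C(G/N)\to\cC_N$, and the map $k\db{G}\to k\db{G/\rho(G)}$ factors through $A$. We think of $\cC_N$ as a grading of $A$ by $G/N$.

The subalgebra $\cC_N$ of $\End(A)$ determines the group $G/N$. Indeed, it determines the algebra $C(G/N)$ together with its embedding $M\mapsto\eps M$ in the dual of $A$, and the coproduct of $C(G/N)$ is dual to the product of $A$.

Composing the surjection $k\db{G}\to A$ with an automorphism $\gamma$ of $A$ gives a new structure of graded quotient, in which each $\cC_N$ is replaced by $\gamma\cC_N\gamma^{-1}$. We call this \emph{moving $G$ by $\gamma$}.

\subsection{Groups of automorphisms}

An automorphism of $A$ is a compatible sequence of automorphisms of the finite dimensional algebras $A/\m^n$. A subset of $\Aut(A)$ is \emph{closed} if it is defined by polynomial equations in the matrix entries and inverse determinants of these automorphisms. There are countably many such coordinates and $k$ is uncountable, so the Nullstellensatz holds \cite{Lang}: a proper ideal has a zero, and a polynomial vanishing on all zeros of an ideal lies in its radical. In particular we have
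\begin{equation}\label{compactness}
\textit{a descending chain of non-empty closed subsets has non-empty intersection.}
\end{equation}

Let $\Gamma$ be a closed subgroup and let $\Gamma(n)$ be the Zariski closure of its image in $\GL(A/\m^n)$. The maps $\Gamma(n+1)\to\Gamma(n)$ are dominant homomorphisms of algebraic groups, so they are surjective. Their inverse limit satisfies the equations of $\Gamma$, so it is $\Gamma$. Thus $\Gamma$ maps onto $\Gamma(n)$. Algebraic groups are always taken to be reduced, and we define
$$\Lie\Gamma=\varprojlim_n\Lie\Gamma(n)\subseteq\End(A).$$
Its elements are derivations $h$ with $\eps h=0$. It is closed under $p$th powers and under conjugation by $\Gamma$.

If $V$ is the quotient of $A$ by an open $\Gamma$-stable subspace, then the image $\Gamma_V$ of $\Gamma$ in $\GL(V)$ is closed, and $\Lie\Gamma$ maps into $\Lie\Gamma_V$. Any cofinal family of such quotients may be used in place of the $A/\m^n$ to compute $\Lie\Gamma$.

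\begin{lemma}\label{Lie facts}
\begin{enumerate}
\item If $\Gamma^1\geqslant\Gamma^2\geqslant\cdots$ are closed subgroups, then $\Lie\bigcap_j\Gamma^j=\bigcap_j\Lie\Gamma^j$.
\item Let $S\subseteq A$ and $\cC\subseteq\End(A)$. The group $\Gamma$ of automorphisms fixing $S$ pointwise and commuting with $\cC$ is closed. Suppose that $\sigma=1+t\sigma_1+t^2\sigma_2+\cdots\in\End(A)\db{t}$ is multiplicative, fixes $S$ pointwise, commutes with $\cC$ and satisfies $\eps\sigma=\eps$. Then $\sigma_1\in\Lie\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For fixed $n$ the algebraic groups $\Gamma^j(n)$ are eventually constant. Applying (\ref{compactness}) to the fibres shows that their eventual value is the image of $\bigcap_j\Gamma^j$.
\item Given $M\in\cC$ and $n$, choose $m$ with $M(\m^m)\subseteq\m^n$. Commuting with the induced map $A/\m^m\to A/\m^n$ is a linear condition on the coordinates. Hence $\Gamma$ is closed. The series $\sigma$ maps $\m^n$ into $\m^n\db{t}$ for every $n$, and it gives a solution in $k\db{t}$ of the equations defining $\Gamma$. The ring $k\db{t}$ is reduced, so by the Nullstellensatz every polynomial vanishing on $\Gamma(n)$ vanishes at $\sigma$. Now take the coefficient of $t$.\qedhere
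\end{enumerate}
\end{proof}

\section{Tori}\label{Section tori}

In this section $V$ is a finite dimensional vector space, $\Gamma$ is a closed subgroup of $\GL(V)$, and $\fg$ is a Lie subalgebra of $\mathfrak{gl}(V)$ that contains $\Lie\Gamma$ and is stable under conjugation by $\Gamma$. By a \emph{torus} we mean a subspace $\fa$ of $\fg$ consisting of commuting diagonalizable operators. Let $\fc(\fa)$ be its centralizer in $\fg$. We call $\fa$ \emph{transitive} if
$$\fg=\Lie\Gamma+\fc(\fa).$$

The first part of the next lemma is proved by Chevalley's dominance argument (see \cite[Ch.\ IX]{Jacobson}, and \cite{Premet} for related results on restricted Lie algebras). The second is proved by Richardson's tangent space argument \cite{Richardson}.

\begin{lemma}\label{finite tori}
Let $\fa$ and $\fb$ be transitive tori.
\begin{enumerate}
\item There is $\gamma\in\Gamma$ such that $\gamma\fb\gamma^{-1}$ commutes with $\fa$.
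\item The Lie algebra of the centralizer of $\fa$ in $\Gamma$ is $\Lie\Gamma\cap\fc(\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in\fa$ on which the distinct weights of $\fa$ on $V$ take distinct values. An operator commutes with $a$ if, and only if, it commutes with $\fa$. As $\operatorname{ad}a$ is diagonalizable and $\fa$ is transitive, we have
$$\fg=[\fg,a]\oplus\fc(\fa),\qquad\fg\cap[\mathfrak{gl}(V),a]=[\fg,a]=[\Lie\Gamma,a].$$
\begin{enumerate}
\item The differential at $(1,a)$ of the conjugation map $\Gamma\times\fc(\fa)\to\fg$ has image $[\Lie\Gamma,a]+\fc(\fa)=\fg$. The image of this map therefore contains a dense open subset of $\fg$. The same holds for $\fb$.

The regular elements $x$ of $\fg$, those for which the generalized kernel $\fg_0(x)$ of $\operatorname{ad}x$ has least dimension, also form a dense open set. So there are a regular element $x$ and $\alpha,\beta\in\Gamma$ such that $x$ commutes with $\alpha\fa\alpha^{-1}$ and with $\beta\fb\beta^{-1}$. Both of these tori lie in $\fg_0(x)$, which is a nilpotent Lie algebra \cite[Ch.\ III, Thm 1]{Jacobson}. Their elements act on $\fg_0(x)$ both nilpotently and diagonalizably, hence trivially. Take $\gamma=\alpha^{-1}\beta$.

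\item The $\Gamma$-conjugacy class of $a$ lies in $\fg$ and in the $\GL(V)$-conjugacy class of $a$. Its tangent space at $a$ thus lies in $\fg\cap[\mathfrak{gl}(V),a]=[\Lie\Gamma,a]$. The centralizer of $a$ in $\Gamma$ therefore has dimension at least
$$\dim\Gamma-\dim[\Lie\Gamma,a]=\dim(\Lie\Gamma\cap\fc(\fa)).$$
Its Lie algebra is contained in $\Lie\Gamma\cap\fc(\fa)$, so the two are equal.\qedhere
\end{enumerate}
\end{proof}

\section{Curves}\label{Section curves}

Fix a graded quotient $A$ of $k\db{G}$ and a subgroup $S$ of the image of $\rho(G)$ in $A$. For Theorem \ref{main} only $S=1$ is needed; the general case is used in Section \ref{Section integral}. For each term $N$ of the series, let $\Gamma_N$ be the closed group of automorphisms of $A$ that fix $S$ pointwise and commute with $\cC_N$. Thus $\Gamma_G$ is the group of all automorphisms fixing $S$ pointwise.

For the rest of this section fix $N=N_{c,i}$, and write $\cC=\cC_N$ and $\Gamma=\Gamma_N$. The algebra $\cC\otimes\cC$ acts on $A\otimes A$, and we identify it with $C(G/N\times G/N)$. Let $\mu:A\otimes A\to A$ be the multiplication.

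\begin{defn}
A \emph{curve} is a series $\tau=1+t\tau_1+t^2\tau_2+\cdots\in\End(A)\db{t}$ such that
\begin{itemize}
\item $\tau$ commutes with $\cC$ and fixes $S$ pointwise (in particular $\tau(1)=1$),
\item $\tau\mu=\mu\,\omega\,(\tau\otimes\tau)$ for some $\omega=1+t\omega_1+\cdots\in(\cC\otimes\cC)\db{t}$.
\end{itemize}
We call $\omega$ the \emph{multiplier} of $\tau$ and $\tau_1$ its \emph{tangent}.
\end{defn}

This definition involves only $A$, $S$ and $\cC$, and makes no further reference to $G$. The curves form a group under composition, and multipliers multiply. The conjugate of a curve by an element of $\Gamma$ is a curve with the same multiplier.

Let $\xi=1+t\xi_1+\cdots\in C(G/G_{c+1})\db{t}$ satisfy $\xi(1)=1$, and suppose that
\begin{equation}\label{multiplier}
\omega(x,y)=\xi(xy)\xi(x)^{-1}\xi(y)^{-1}
\end{equation}
depends only on $xN$ and $yN$. Then $M_\xi=\sum_nt^nM_{\xi_n}$ is a curve with multiplier $\omega$, as one checks on elements of $G$.

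\begin{lemma}\label{factorization}
Let $\tau$ be a curve with multiplier $\omega$, and put $\xi(g)=\eps\tau(g)$ for $g\in G$. Then (\ref{multiplier}) holds, $\xi_1\in C(G/N^+)$ and
$$\tau_1-M_{\xi_1}\in\Lie\Gamma.$$
\end{lemma}

\begin{proof}
As $\tau$ commutes with $\cC$, we have $\tau(xy)=\omega(x,y)\tau(x)\tau(y)$ for $x,y\in G$. Applying $\eps$ gives (\ref{multiplier}). Since $\xi(1)=1$, we have $\omega(n,g)=\omega(g,n)=1$ for $n\in N$ and $g\in G$. Hence
$$\xi(ng)=\xi(n)\xi(g)=\xi(gn).$$
It follows that $\xi|_N$ is a $G$-invariant homomorphism. By Lemma \ref{invariant characters}, $\xi$ factors through $G/G_{c+1}$. Moreover $\xi_1(ng)=\xi_1(n)+\xi_1(g)$, so $\xi_1$ factors through $G/N^+$.

Thus $M_\xi$ is a curve with multiplier $\omega$. The curve $\sigma=\tau M_\xi^{-1}$ has multiplier $1$, so it is multiplicative. Also $\eps\sigma(g)=\xi(g)^{-1}\eps\tau(g)=1$ for all $g\in G$, so $\eps\sigma=\eps$. By Lemma \ref{Lie facts}, its tangent $\tau_1-M_{\xi_1}$ lies in $\Lie\Gamma$.
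\end{proof}

For $f\in C(G)$ write $\delta f(x,y)=f(xy)-f(x)-f(y)$. Given a finite dimensional subalgebra $\cW$ of $\cC\otimes\cC$, define
$$\ft=\{M_f\,|\,f\in C(G/N^+),\ f(1)=0,\ \delta f\in\cW\}.$$
Such a function satisfies $f(ng)=f(n)+f(g)$ for $n\in N$. The kernel $\Hom(G,k)$ of $\delta$ is finite dimensional, hence so is $\ft$. The space $\ft$ is closed under $p$th powers and has no non-zero nilpotent elements, so it is spanned by operators $M$ with $M^p=M$.

Let $\chi_1,\dots,\chi_r:N\to\Z_p$ be coordinates on the free $\Z_p$-module $N/G_{c+1}$. Using a continuous section of $G/G_{c+1}\to G/N$, choose continuous functions $\varphi_j:G/G_{c+1}\to\Z_p$ with
$$\varphi_j(1)=0,\qquad\varphi_j(ng)=\chi_j(n)+\varphi_j(g)\quad(n\in N,\ g\in G).$$
As $N/G_{c+1}$ is central, $\delta\varphi_j$ factors through $G/N\times G/N$. Let $\overline{\varphi}_j\in C(G/N^+)$ be the reduction of $\varphi_j$ modulo $p$.

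Every finite subset of $\cC\otimes\cC$ lies in a finite dimensional subalgebra. \emph{We always take $\cW$ large enough to contain the $\delta\overline{\varphi}_j$.} Then $M_{\overline{\varphi}_j}\in\ft$. The $\overline{\varphi}_j$ and $C(G/N)$ together separate the points of $G/N^+$, so
\begin{equation}\label{generation}
\cC_{N^+}\textit{ is the algebra generated by }\cC\textit{ and }\ft.
\end{equation}
In particular $\Gamma_{N^+}$ is the centralizer of $\ft$ in $\Gamma$. Put
$$\fg=\ft\oplus\Lie\Gamma.$$
The sum is direct because $\eps M_f=f$, while $\eps h=0$ for $h\in\Lie\Gamma$.

The next lemma is where we need the factors $G_c/G_{c+1}$ to be torsion-free.

\begin{lemma}\label{tangents}
\begin{enumerate}
\item Every element of $\ft$ is the tangent of a curve with $\omega_1\in\cW$.
\item The tangent of any curve with $\omega_1\in\cW$ lies in $\fg$.
\item The space $\fg$ is stable under conjugation by $\Gamma$.
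\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_f\in\ft$. Then $f=f_0+\sum_ja_j\overline{\varphi}_j$ with $a_j\in k$, $f_0\in C(G/N)$ and $f_0(1)=0$. Put
$$\xi=(1+tf_0)\prod_j(1+a_jt)^{\varphi_j}.$$
This makes sense because the exponents take values in $\Z_p$. The curve $M_\xi$ has tangent $M_f$, and $\omega_1=\delta f$. This proves Part 1. Part 2 follows from Lemma \ref{factorization}, because (\ref{multiplier}) gives $\delta\xi_1=\omega_1$. For Part 3, conjugate the curves of Part 1 by elements of $\Gamma$ and apply Part 2.
\end{proof}

The operators in $\ft$ do not preserve the powers of $\m$, so we need other finite dimensional quotients in order to use Section \ref{Section tori}.

\begin{lemma}\label{stable subspaces}
There are open subspaces $U_1\supseteq U_2\supseteq\cdots$ of $A$, stable under $\Gamma$ and $\ft$, with $U_n\subseteq\m^n$.
\end{lemma}

\begin{proof}
Let $\fd$ be the space of operators $D\in\End(A)$ that commute with $\cC$ and satisfy
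$$D\mu=\mu(D\otimes1+1\otimes D+w)$$
for some $w\in\cW$. It contains $\ft$ and is stable under conjugation by $\Gamma$. Elements of $\cW$ commute with $D\otimes1$ and $1\otimes D$. Hence $\fd$ is closed under commutators (with $w=0$) and under $p$th powers (with $w^p$ in place of $w$).

Applying $\eps$ shows that the function $\eps D\in C(G)$ satisfies $\delta(\eps D)=w$. So $\fd_0=\{D\in\fd\,|\,\eps D=0\}$ has finite codimension in $\fd$. Its elements have $w=0$, so they are derivations with image in $\m$, and they preserve every $\m^n$.

Let $D_1,\dots,D_s$ be a basis of a complement to $\fd_0$ in $\fd$, and let $\mathcal{E}$ be the unital associative algebra generated by $\fd$. By the restricted Poincar\'e--Birkhoff--Witt Theorem, $\mathcal{E}$ is spanned by the operators $ED_1^{e_1}\cdots D_s^{e_s}$, where $0\leqslant e_j<p$ and $E$ is a product of elements of $\fd_0$. Therefore
$$U_n=\{a\in A\,|\,\mathcal{E}a\subseteq\m^n\}$$
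is the intersection of the preimages of $\m^n$ under the finitely many operators $D_1^{e_1}\cdots D_s^{e_s}$. It is thus open, and the other properties are clear from its definition.
\end{proof}

\begin{prop}\label{commuting}
\begin{enumerate}
\item Let $\fb\subseteq\fg$ be spanned by commuting operators $b$ with $b^p=b$. Suppose that either
\begin{itemize}
\item $\fg=\fb+\Lie\Gamma$, or
\item $\fb\subseteq\Lie\Gamma$ and $\eps Mb=0$ for all $M\in\ft$ and $b\in\fb$.
\end{itemize}
Then there is $\gamma\in\Gamma$ such that $\gamma\fb\gamma^{-1}$ commutes with $\ft$.
\item An element of $\Lie\Gamma$ that commutes with $\ft$ lies in $\Lie\Gamma_{N^+}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=V_n=A/U_n$. Write $\ft_V,\fb_V$ for the images of $\ft,\fb$ in $\mathfrak{gl}(V)$, and put $\fg_V=\ft_V+\Lie\Gamma_V$. By Lemma \ref{tangents}, $\fg_V$ is stable under conjugation by $\Gamma_V$, so $[\Lie\Gamma_V,\fg_V]\subseteq\fg_V$. As $\ft_V$ is abelian, $\fg_V$ is a Lie algebra. We are thus in the situation of Section \ref{Section tori}, and $\ft_V$ is a transitive torus. The augmentation is defined on $V$, and
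$$\Lie\Gamma_V=\{D\in\fg_V\,|\,\eps D=0\}.$$
\begin{enumerate}
\item The torus $\fb_V$ is transitive. In the first case this is clear. In the second, $\eps[b,M]=-\eps Mb=0$ for $b\in\fb$ and $M\in\ft$, so $[\fb_V,\fg_V]\subseteq\Lie\Gamma_V$. Transitivity follows because $\fg_V=[\fb_V,\fg_V]+\fc(\fb_V)$.

By Lemma \ref{finite tori}, the set of $\gamma\in\Gamma$ for which $\gamma\fb\gamma^{-1}$ commutes with $\ft$ on $V_n$ is non-empty. These sets are closed and decrease with $n$. By (\ref{compactness}) they have a common element.

\item Let $h\in\Lie\Gamma$ commute with $\ft$. Let $\Gamma^n$ be the closed subgroup of elements of $\Gamma$ commuting with $\ft$ on $V_n$. For $m\geqslant n$, its image in $\GL(V_m)$ contains the centralizer of $\ft_{V_m}$ in $\Gamma_{V_m}$. By Lemma \ref{finite tori}, the Lie algebra of this centralizer contains the image of $h$. Hence $h\in\Lie\Gamma^n$ for every $n$. Since $\bigcap_n\Gamma^n=\Gamma_{N^+}$, Lemma \ref{Lie facts} finishes the proof.\qedhere
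\end{enumerate}
\end{proof}

\section{Idle derivations}\label{Section idle}

We keep $A$ and $S$. Let $\cX$ be the set of linear coefficients $\psi_1$ of the algebra homomorphisms $\psi=\eps+t\psi_1+\cdots:A\to k\db{t}$. This set of functionals depends only on the algebra $A$, so it is stable under $\Aut(A)$.

Every homomorphism $G\to1+tk\db{t}$ factors through the free $\Z_p$-module $G/G_2$, and so comes from such a $\psi$. It follows that $\cX$ is the vector space $\Hom(G/N_{1,1},k)$.

\begin{defn}
A derivation $h\in\Lie\Gamma_G$ is \emph{idle} if $h^p=h$ and $f\circ h=0$ for all $f\in\cX$.
\end{defn}

This notion depends only on $A$ and $S$, and it is preserved under conjugation by $\Gamma_G$. A typical example is the derivation $X\,d/dX$ of the group algebra $k[X]/(X^p)$ of a group of order $p$.

\begin{prop}\label{idle commutes}
If $h$ is idle, then there is $\gamma\in\Gamma_G$ such that $\gamma h\gamma^{-1}$ commutes with $\cC_{\rho(G)}$.
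\end{prop}

\begin{proof}
For each term $N$ of the series, the set of $\gamma\in\Gamma_G$ with $\gamma h\gamma^{-1}\in\Lie\Gamma_N$ is closed. We show by induction along the series that it is non-empty. This is clear for $N=G$. At a limit term, $\cC_N$ is the union of the earlier algebras, so $\Gamma_N$ is the intersection of the earlier groups. The claim then follows from (\ref{compactness}) and Lemma \ref{Lie facts}.

For the successor step we may suppose that $h\in\Lie\Gamma_N$, and we use the notation of Section \ref{Section curves}. Let $M\in\ft$ be the tangent of a curve $\tau$, and let $\gamma\in\Gamma_N$. The curves $\tau$ and $\gamma^{-1}\tau\gamma$ have the same multiplier. By (\ref{multiplier}), the ratio of the functions $\eps\tau\gamma$ and $\eps\tau$ on $G$ is a homomorphism $G\to1+tk\db{t}$. Taking coefficients of $t$ gives
$$\eps M\gamma-\eps M\in\cX\qquad\text{for all }\gamma\in\Gamma_N.$$
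Differentiating this condition on $\gamma$ gives $\eps Mh\in\cX$. As $h$ is idle, $\eps Mh^2=0$, and so $\eps Mh=\eps Mh^p=0$.

By Part 1 of Proposition \ref{commuting}, applied with $\fb=kh$, some $\Gamma_N$-conjugate of $h$ commutes with $\ft$. By Part 2, that conjugate lies in $\Lie\Gamma_{N^+}$.
\end{proof}

\begin{corol}\label{remove idle}
Take $S=1$. If some algebra is a graded quotient of both $k\db{G}$ and $k\db{H}$, then there is such an algebra with no non-zero idle derivation.
\end{corol}

\begin{proof}
Choose a common graded quotient $A$ with $\dim\m/\m^2$ as small as possible, and let $h$ be idle. By Proposition \ref{idle commutes} we can move $G$, and separately $H$, so that $h$ commutes with both $\cC_{\rho(G)}$ and $\cC_{\rho(H)}$.

Let $J\subseteq\m$ be the closed ideal generated by $h(A)$. The subspace $h(A)$ is stable under both algebras of operators, and by (\ref{measuring}) so is $J$. Thus $A/J$ is again a common graded quotient. Minimality gives $h(A)\subseteq\m^2$. Then $h(\m^n)\subseteq\m^{n+1}$ for all $n$, and $h^p=h$ forces $h=0$.
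\end{proof}

\section{The modular isomorphism theorem}\label{Section modular}

\begin{theorem}\label{gradings agree}
Let $A$ be a graded quotient of both $k\db{G}$ and $k\db{H}$, and let $S$ be a subgroup of the images of both $\rho(G)$ and $\rho(H)$. Suppose that there is no non-zero idle derivation for $A$ and $S$. Then there is an automorphism $\gamma$ of $A$, fixing $S$ pointwise, such that
$$\gamma\,\cC_{\rho(H)}\gamma^{-1}=\cC_{\rho(G)}.$$
\end{theorem}

\begin{proof}
For a term $N$ of the series of $G$, let $N'$ be the term of the series of $H$ with the same index. By induction along the series, we construct a descending chain of cosets $\Gamma_N\gamma\subseteq\Gamma_G$ such that $\gamma\,\cC_{N'}\gamma^{-1}=\cC_N$. This equation depends only on the coset. We start with $\gamma=1$. At a limit term we take $\gamma$ in the intersection of the earlier cosets, using (\ref{compactness}). It has the required property, since $\cC_N$ and $\cC_{N'}$ are the unions of the earlier algebras.

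For the successor step, move $H$ so that $\cC_{N'}=\cC_N=\cC$. The two groups now define the same group $\Gamma$ and the same curves. Choose one subalgebra $\cW$ of $\cC\otimes\cC$ that is large enough for both, and let $\ft,\ft'$ be the spaces attached to $G,H$ in Section \ref{Section curves}. Part 1 of Lemma \ref{tangents} for $H$, together with Part 2 for $G$, gives $\ft'\subseteq\ft\oplus\Lie\Gamma$. By symmetry,
$$\fg=\ft\oplus\Lie\Gamma=\ft'\oplus\Lie\Gamma.$$
By Proposition \ref{commuting}, we can move $H$ by an element of $\Gamma$ so that $\ft'$ commutes with $\ft$. The displayed equality still holds.

Let $M'\in\ft'$ satisfy $M'^p=M'$, and write $M'=M+h$ with $M\in\ft$ and $h\in\Lie\Gamma$. Then $h$ commutes with $\ft$, so $M'=M^p+h^p$. Since the sum is direct, $h^p=h$. For $f\in\cX$ we have $M_f\in\ft$, because $\delta f=0$ and $N^+\leqslant N_{1,1}$. Therefore
$$f\circ h=\eps M_fh=\eps hM_f=0.$$
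So $h$ is idle, and hence $h=0$. Such elements $M'$ span $\ft'$, so $\ft'\subseteq\ft$. Both are complements to $\Lie\Gamma$, so $\ft'=\ft$. By (\ref{generation}), $\cC_{N'^+}=\cC_{N^+}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $k\db{G}\iso k\db{H}$ is a graded quotient for both groups. By Corollary \ref{remove idle} and Theorem \ref{gradings agree}, there is a common graded quotient on which $\cC_{\rho(G)}=\cC_{\rho(H)}$. Hence $G/\rho(G)\iso H/\rho(H)$.

If $\rho(G)=1$, we obtain a surjection
$$k\db{H}\to k\db{H/\rho(H)}\iso k\db{G}\iso k\db{H}.$$
It is bijective modulo each $\m^n$ by counting dimensions, so it is bijective. Thus $\rho(H)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spaces}]
Let $I$ be the augmentation ideal of $\F_p[\pi_1X]$. The zeroth cohomology of the bar construction on $C^*(X,\F_p)$ is the coalgebra $\varinjlim_n(\F_p[\pi_1X]/I^n)^*$ (see \cite{Stallings}). Its dual algebra is $\F_p\db{G}$. Over a field the bar construction preserves quasi-isomorphisms, so $\F_p\db{G}\iso\F_p\db{H}$ and Theorem \ref{main} applies.
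\end{proof}

A compactness argument gives a consequence for finite groups. Let $D_n(G)=G\cap(1+\m^n)$ be the $n$th dimension subgroup.

\begin{corol}
Let $G$ be residually torsion-free nilpotent and let $n\geqslant1$. There is an $m$ such that every finite $p$-group $P$ with $\F_pP/\m^m\iso\F_p\db{G}/\m^m$ satisfies $P/D_n(P)\iso G/D_n(G)$.
\end{corol}

\begin{proof}
Otherwise there is a counterexample $P_m$ for every $m\geqslant2$. These groups have the same minimal number of generators as $G$, so $P_m=F/R_m$ for a fixed finitely generated free pro-$p$ group $F$. Pass to a subsequence along which $R_mD_j(F)$ is eventually constant for each $j$, say equal to $K_j$. Put $H=\varprojlim_jF/K_j$.

The quotient of a completed group algebra by $\m^j$ depends only on the group modulo $D_j$. Hence $\F_p\db{H}/\m^j\iso\F_p\db{G}/\m^j$ for all $j$. These algebras are finite, so the isomorphisms can be chosen compatibly. Theorem \ref{main} gives $H\iso G$. But $H/D_n(H)\iso P_m/D_n(P_m)$ for large $m$ in the subsequence, a contradiction.
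\end{proof}

\section{The theorem of Roggenkamp, Scott and Weiss}\label{Section integral}

In this section we prove Theorem \ref{main integral}. Weiss' criterion identifies the finite subgroups $\rho(G)$ and $\rho(H)$, Theorem \ref{gradings agree} identifies the quotients by them, and the following lemma joins the two.

A finite abelian $p$-group is known to be a direct factor of the normalized units of its group algebra over $\F_p$ \cite{Sandling}. We need a retraction that respects automorphisms.

\begin{lemma}\label{retraction}
Let $Q$ be a finite $p$-group with centre $Z$, and let $\mathcal{Z}$ be the group of central units of augmentation $1$ in $kQ$. There is an $\Aut(Q)$-equivariant homomorphism $r:\mathcal{Z}\to Z$ that is the identity on $Z$.
\end{lemma}

\begin{proof}
Deleting the non-central class sums is an equivariant algebra homomorphism from the centre of $kQ$ onto $kZ$ (the Brauer homomorphism). So it suffices to construct an equivariant retraction $(kZ)^\times\to Z$.

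Let $W$ be the ring of Witt vectors of $k$, and consider the derivation
$$\partial:WZ\to WZ\otimes_{\Z}Z,\qquad\sum_za_zz\mapsto\sum_za_zz\otimes z.$$
Let $\kappa:WZ\otimes_{\Z}Z\to W\otimes_{\Z}Z$ take the coefficient of the identity element in the first factor. Then $\kappa\partial=0$. The map $u\mapsto\kappa(u^{-1}\partial u)$ is an equivariant homomorphism on $(WZ)^\times$, and it sends $z\in Z$ to $1\otimes z$.

If $u=1+pa$, then $\log u=\sum_{n\geqslant1}(-1)^{n-1}p^na^n/n$ lies in $WZ$ and $u^{-1}\partial u=\partial\log u$. So the homomorphism kills $1+pWZ$, and it factors through $(kZ)^\times$.

Finally, let $p^e$ be the exponent of $Z$. As $\Z/p^e$ is self-injective, there is an additive map $W/p^eW\to\Z/p^e$ sending $1$ to $1$. Compose with the induced map $W\otimes_{\Z}Z\to Z$.
\end{proof}

\begin{prop}\label{relative}
Suppose that $Q=\rho(G)$ is finite and that some isomorphism $k\db{H}\to k\db{G}$ maps $\rho(H)$ onto $Q$. Then $G\iso H$.
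\end{prop}

\begin{proof}
Identify both algebras with $A$ and take $S=Q$. The common eigenspaces of $\cC_Q$ in $A$ are the spaces $kQ\cdot g$ with $g\in G$, as one sees in the finite quotients of $G$.

Let $h$ be idle. We claim that $h=0$. By Proposition \ref{idle commutes} we may suppose that $h$ commutes with $\cC_Q$. For $g\in G$ we then have $h(g)=ag$ with $a\in kQ$. The element $a$ is nilpotent, because $\eps h=0$. Since $h$ kills $kQ$, we have $h^p(g)=a^pg$. So $a=a^p$ and $a=0$, which proves the claim.

By Theorem \ref{gradings agree}, we can move $H$ so that $\cC_{\rho(H)}=\cC_Q$ while keeping $\rho(H)=Q$. This gives an isomorphism $\alpha:H/Q\to G/Q$. Each $y\in H$ is a common eigenvector of $\cC_Q$, so $y=vg$, where $gQ=\alpha(yQ)$ and $v\in kQ$ has augmentation $1$.

Both $y$ and $g$ normalize $Q$, hence so does $v$. By Coleman's Lemma \cite{Coleman}, the normalizer of $Q$ in the group of units of augmentation $1$ in $kQ$ is $\mathcal{Z}Q$. Thus $H$ lies in the group $\mathcal{Z}G$.

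Since $\mathcal{Z}\cap G=Z(Q)$, Lemma \ref{retraction} shows that $zg\mapsto r(z)g$ is a well-defined homomorphism of abstract groups $\mathcal{Z}G\to G$. Its restriction to $H$ is the identity on $Q$ and induces $\alpha$, so it is bijective. It is continuous because $H$ is a finitely generated pro-$p$ group \cite[Cor.\ 1.21]{DDMS}.
\end{proof}

From now on $R$ is as in Theorem \ref{main integral}. We use Weiss' criterion for these coefficient rings in the following form.

\begin{theorem}[{\cite[Thm 1.2]{MSZ}}]\label{Weiss criterion}
Let $P$ be a finite $p$-group, $N$ a normal subgroup of $P$ and $U$ a pseudocompact $RP$-lattice. If $U$ is free over $RN$ and $U^N$ is a permutation $RP$-module, then $U$ is a permutation $RP$-module.
\end{theorem}

For a normal subgroup $Q$ of $G$, write $I(Q)$ for the kernel of $R\db{G}\to R\db{G/Q}$, and similarly for $H$.

\begin{lemma}\label{ideals correspond}
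Suppose that $R\db{G}=R\db{H}$ as augmented algebras and that $Q=\rho(G)$ is finite. Then $Q'=\rho(H)$ is finite and $I(Q)=I(Q')$.
\end{lemma}

\begin{proof}
If $L$ is a finitely generated torsion-free nilpotent pro-$p$ group, then $R\db{L}$ is a domain. Indeed, if $L\neq1$, choose a central element $z\neq1$ with $L/\langle z\rangle$ torsion-free. The $(z-1)$-adic filtration is separated, and its graded ring is a polynomial ring over $R\db{L/\langle z\rangle}$, so induction on the dimension of $L$ applies. Passing to the limit shows that $R\db{H/Q'}$ is a domain.

Let $\Sigma=\sum_{q\in Q}q$. It has augmentation $|Q|\neq0$, so its image in $R\db{H/Q'}$ is non-zero. Since $I(Q)\Sigma=0$, we have $I(Q)\subseteq I(Q')$.

Reducing to the residue field and applying Theorem \ref{main} gives $G/Q\iso H/Q'$. The surjection $R\db{G/Q}\to R\db{H/Q'}$ is therefore bijective modulo each power of the radical, by counting lengths. Hence $I(Q)=I(Q')$.

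In particular $\Sigma$ is fixed under left multiplication by $Q'$. If $U_1\leqslant U$ are open normal subgroups of $H$, then every coefficient of the image of $\Sigma$ in $R[H/U]$ is divisible by $|Q'\cap U:Q'\cap U_1|$. If $Q'$ were infinite, these indices would be unbounded for each $U$, and $\Sigma$ would be $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main integral}]
Dividing the image of each element of $H$ by its augmentation, we may suppose that $R\db{G}=R\db{H}$ as augmented algebras. Let $Q$ and $Q'$ be as in Lemma \ref{ideals correspond}. We show that they are conjugate by a unit.

Let $N$ be an open normal subgroup of $G$ with $N\cap Q=1$, and regard $Q$ as a subgroup of $G/N$. The finite $p$-group $P=G/N\times Q'$ acts on $U=R[G/N]$ by $(g,y)u=guy^{-1}$. The lattice $U$ is free over the normal subgroup $Q\times1$. Its fixed points under this subgroup form the module $\Sigma U\iso R[G/QN]$, on which $Q'$ acts trivially because $I(Q')=I(Q)$. By Theorem \ref{Weiss criterion}, $U$ is a permutation module.

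As a module for $G/N$, the lattice $U$ is indecomposable of rank $|G/N|$. So $G/N$ acts regularly on any $P$-invariant basis. A basis element $u$ is therefore a unit, which we may scale to have augmentation $1$. Its stabilizer is the graph of a homomorphism $\varphi:Q'\to G/N$, so that
\begin{equation}\label{intertwine}
uy=\varphi(y)u\qquad(y\in Q').
\end{equation}
Reducing modulo $I(Q)$ shows that $\varphi(Q')\leqslant Q$.

There are only finitely many homomorphisms $Q'\to Q$, so a single $\varphi$ works for a cofinal family of subgroups $N$. For each such $N$, the solutions of (\ref{intertwine}) in $R[G/N]$ form a finitely generated $R$-module, which $\eps$ maps onto $R$. Inverse limits of pseudocompact modules are exact, so (\ref{intertwine}) has a solution $u\in R\db{G}$ with $\eps(u)=1$. This $u$ is a unit, and $uQ'u^{-1}=\varphi(Q')$.

The elements $\varphi(y)-1$ generate the right ideal $uI(Q')=I(Q)$, so $\varphi(Q')=Q$. Thus conjugation by $u$ gives an isomorphism $R\db{H}\to R\db{G}$ that maps $\rho(H)$ onto $\rho(G)$. Reduce it to the residue field and extend scalars to an uncountable algebraically closed field $k$. Proposition \ref{relative} now gives $G\iso H$.
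\end{proof}

\begin{thebibliography}{99}

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, Lie, associative and commutative quasi-isomorphism, \emph{Acta Math.} 233 (2024); arXiv:1904.03585.

\bibitem{Coleman} D.~B.~Coleman, On the modular group ring of a $p$-group, \emph{Proc. Amer. Math. Soc.} 15 (1964), 511--514.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{GMR} D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, Non-isomorphic $2$-groups with isomorphic modular group algebras, \emph{J. Reine Angew. Math.} 783 (2022), 269--274.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Lang} S.~Lang, Hilbert's Nullstellensatz in infinite-dimensional space, \emph{Proc. Amer. Math. Soc.} 3 (1952), 407--410.

\bibitem{MSZ} J.~W.~MacQuarrie, P.~Symonds and P.~Zalesskii, Infinitely generated pseudocompact modules for finite groups and Weiss' Theorem, \emph{Adv. Math.} 361 (2020).

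\bibitem{Margolis} L.~Margolis, The Modular Isomorphism Problem: a survey, arXiv:2202.11412.

\bibitem{PS} R.~D.~Porter and A.~I.~Suciu, Groups associated to $1$-minimal models for binomial $\cup_1$-algebras, arXiv:2606.29398.

\bibitem{Premet} A.~A.~Premet, On Cartan subalgebras of Lie $p$-algebras, \emph{Math. USSR-Izv.} 29 (1987), 145--157.

\bibitem{Richardson} R.~W.~Richardson, Conjugacy classes in Lie algebras and algebraic groups, \emph{Ann. of Math.} 86 (1967), 1--15.

\bibitem{RS} K.~Roggenkamp and L.~Scott, Isomorphisms of $p$-adic group rings, \emph{Ann. of Math.} 126 (1987), 593--647.

\bibitem{Sandling} R.~Sandling, Units in the modular group algebra of a finite abelian $p$-group, \emph{J. Pure Appl. Algebra} 33 (1984), 337--346.

\bibitem{Stallings} J.~R.~Stallings, Quotients of the powers of the augmentation ideal in a group ring, in \emph{Knots, groups, and $3$-manifolds}, Ann. of Math. Studies 84, Princeton University Press, 1975, 101--118.

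\bibitem{Tuzzolo} D.~Tuzzolo, Short Jennings series and the modular isomorphism problem, arXiv:2610.40868.

\bibitem{Weiss} A.~Weiss, Rigidity of $p$-adic $p$-torsion, \emph{Ann. of Math.} 127 (1988), 317--332.

\end{thebibliography}

\end{document}
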